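\documentclass[12pt, oneside, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\XL}{X^{\mathrm L}}
\newcommand{\Hm}{\mathcal{H}^m_{\mathcal C}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chaubet and Guedes Bonthonneau on the product of the resolvent of an arbitrary smooth flow with a transverse current. Taylor's formula and integration by parts take the place of semiclassical analysis. The applications to dynamical series and to Lefschetz numbers follow.
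\end{abstract}

\title{Resolvent of vector fields by non-stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(\varphi_t)$ be the flow of a smooth vector field $X$ on a closed manifold $M$. Many counting problems in dynamics concern the solutions $(t,x)$ of
\begin{equation}\label{eq:count}
(\varphi_t(x),x)\in \mathrm Q,
\end{equation}
for a submanifold $\mathrm Q\subset M\times M$. The diagonal gives the periodic orbits, and with them the zeta functions of Smale \cite{Smale} and Ruelle \cite{Ruelle}. For smooth Anosov flows these were continued meromorphically in \cite{GLP} and \cite{DZ16}, by relating them to the resolvent
\[
(s-\mathcal L_X)^{-1}=\int_0^\infty e^{-st}\varphi_t^*\,\dd t,\qquad \Re s\gg1.
\]
To obtain such a relation, one has to exchange the integral in time with a product of distributions. Chaubet and Guedes Bonthonneau showed that this is legitimate for every flow, under a wavefront set condition \cite[Theorem 2]{CGB}.\footnote{The numbering and all comments on \cite{CGB} refer to its arXiv version.} Their proof rests on a version of Egorov's theorem up to the Ehrenfest time. The purpose of this note is to prove their theorem (Theorem \ref{thm:main} below) with no pseudo-differential operators at all. The proof is contained in \S\ref{sec:phase} and \S\ref{sec:proof}.

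We begin with the condition and with its application to surfaces. Put $p(x,\xi)=\langle\xi,X(x)\rangle$. The Hamiltonian vector field $H_p$ generates the flow $\Phi_t(x,\xi)=(\varphi_t(x),\dd\varphi_t(x)^{-\top}\xi)$ on $T^*M$, which preserves $p$. Define a closed cone in $T^*M\times T^*M$ by
\[
\Gamma=\Delta(T^*M)\cup\overline{\Omega_+},\qquad
\Omega_+=\{(\Phi_t(\rho),\rho)\ |\ p(\rho)=0,\ t\geqslant0\},
\]
where $\Delta(T^*M)$ is the diagonal. A prime on a subset of $T^*M\times T^*M$ changes the sign of the second covector. We call $\mathrm Q$ \emph{transverse to the flow} if its conormal bundle $N^*\mathrm Q$ meets $\Gamma'$ only in the zero section.

Now let $M=S\Sigma$ be the unit tangent bundle of a closed, connected, oriented surface whose geodesic flow $(\varphi_t)$ is Anosov. Let $\alpha$ be the Liouville form and $\mu$ the probability measure proportional to $\alpha\wedge\dd\alpha$. Consider a smooth map $F:M\to M$ covering a diffeomorphism $f$ of $\Sigma$, whose graph $\mathrm G_F=\{(F(x),x)\}$ is transverse to the flow. The solutions of \eqref{eq:count} with $\mathrm Q=\mathrm G_F$ and $t\geqslant0$ form a curve $Z_F\subset\R_+\times M$, which we orient as in Theorem \ref{thm:currents}.

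\begin{theorem}\label{thm:lefschetz}
The integral $\eta(s)=\int_{Z_F}e^{-st}\alpha$ converges absolutely for large $\Re s$ and extends meromorphically to $\C$. If $\Lambda_f$ is the Lefschetz number of $f$, then
\[
\lim_{s\to0}s\eta(s)=\Lambda_f+\int_M(\iota_XF_*\alpha-\deg f)\,\dd\mu .
\]
\end{theorem}

This is \cite[Theorem 1]{CGB}, where the formula is written with $\deg f=1$, the value for a map preserving the orientation. As in that paper, it is derived from Theorem \ref{thm:main} and from the work of Dyatlov and Zworski \cite{DZ16,DZ17} on Anosov flows.

\numberwithin{equation}{section}
\section{The resolvent against a transverse current}\label{sec:results}

From now until \S\ref{sec:surfaces}, $M$ is any closed oriented manifold of dimension $n$, and $X$ is any smooth vector field on it. In particular $X$ may vanish. Currents are viewed as forms with distributional coefficients, and $\langle u,\omega\rangle=\int u\wedge\omega$. Set $\R_+=[0,\infty)$ and
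\[
\Psi(t,x)=\Psi_t(x)=(\varphi_t(x),x),\qquad (t,x)\in\R_+\times M.
\]
With the conventions of \cite{CGB}, the Schwartz kernel $J(t)$ of $\varphi_t^*$ is the current $\omega\mapsto\int_M\Psi_t^*\omega$. For a function $g$ on $\R_+$ that decays fast enough, we let $\K_g=\int_0^\infty g(t)J(t)\,\dd t$, so that
\begin{equation}\label{eq:Kg}
\langle \K_g,\omega\rangle=\int_{\R_+\times M}g(t)\,\dd t\wedge\Psi_t^*\omega .
\end{equation}
The choice $g(t)=e^{-st}$ gives the kernel $\K(s)$ of the resolvent. The choice $g(t)=\chi(\varepsilon t)e^{-st}$, for a cutoff $\chi$, gives its truncation
\[
\K^\varepsilon(s)=\int_0^\infty\chi(\varepsilon t)e^{-st}J(t)\,\dd t .
\]

Given an integer $m\geqslant0$ and a closed cone $\mathcal C\subset T^*(M\times M)\setminus0$, let $\Hm$ be the space of $k$-currents $u\in H^{-m}(M\times M)$ with $\WF(u)\subset\mathcal C$. Its topology is given by the $H^{-m}$ norm and by H\"ormander's seminorms
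\begin{equation}\label{eq:seminorms}
\sup_{\zeta\in U}\ \langle\zeta\rangle^{j}\,|\widehat{hu}(\zeta)|,\qquad j\geqslant0.
\end{equation}
Here $h$ is a cutoff in a chart and $U\subset\R^{2n}$ is a closed cone such that $\supp h\times U$ misses $\mathcal C$. A partition of unity and convolution in charts produce smooth forms $u_j$ converging to $u$ in every space $\Hm$ that contains $u$; see \cite[Theorem 8.2.3]{Hormander} and its proof.

\begin{theorem}\label{thm:main}
For each integer $m\geqslant0$ there is $\sigma=\sigma(X,m)$ with the following property. Assume that $\mathcal C'\cap\Gamma=\emptyset$, and let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[-a,a]$, with $a>0$. For $\Re s>\sigma$, the map $u\mapsto \K(s)\wedge u$ extends uniquely from smooth forms to a continuous map $\Hm\to\mathcal D'^{n+k}(M\times M)$, and
\[
\lim_{\varepsilon\to0}\K^\varepsilon(s)\wedge u=\K(s)\wedge u,\qquad u\in\Hm .
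\]
More precisely, let $N=m+n+1$. There is a continuous seminorm $q$ on $\Hm$ such that, for $\Re s>\sigma$, $0<\varepsilon\leqslant1$ and every test form $\theta$,
\begin{equation}\label{eq:rate}
\bigl|\langle(\K(s)-\K^\varepsilon(s))\wedge u,\theta\rangle\bigr|
\leqslant\frac{\langle s\rangle^N e^{-a(\Re s-\sigma)/\varepsilon}}{\Re s-\sigma}\,q(u)\,\|\theta\|_{C^N}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2]{CGB}.\footnote{The cutoff is printed there as $\chi(t/\varepsilon)$. It has to be read as $\chi(\varepsilon t)$, since otherwise the truncated kernels tend to $0$.} Indeed, every current with $\WF'(u)\cap\Gamma=\emptyset$ lies in $\Hm$ for $\mathcal C=\WF(u)$ and some $m$. Likewise, a bounded family in H\"ormander's space $\mathcal D'_{\mathcal C}$ is bounded in some $\Hm$ by the Banach--Steinhaus theorem, so \eqref{eq:rate} gives the uniformity in $u$.

The product $\K(s)\wedge u$ is the limit of $\K(s)\wedge u_j$. It is therefore independent of $m$ and $\mathcal C$, and it is the usual product whenever the criterion of \cite[Theorem 8.2.10]{Hormander} applies. We will see that the criterion always applies to $\K^\varepsilon(s)$. It can fail for $\K(s)$, and then $\sigma$ may have to grow with $m$ (see \S\ref{sec:example}). The proof in \cite{CGB} also works at a finite Sobolev order depending on $\Re s$. It provides an explicit abscissa in terms of Lyapunov exponents, which we do not track.

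Dynamical series come from the case where $u$ is the integration current $[\mathrm Q]$. Let $\XL=(X,0)$, the generator of the flow $\varphi_t^{\mathrm L}(y,x)=(\varphi_t(y),x)$ on $M\times M$. The next statement is \cite[Theorem 3]{CGB}, written on $\R_+\times M$.

\begin{theorem}\label{thm:currents}
Let $\mathrm Q\subset M\times M$ be a closed oriented submanifold of dimension $d\geqslant n$, transverse to the flow. Then $\Psi$ and $\Psi_0$ are transverse to $\mathrm Q$, so that $Z=\Psi^{-1}(\mathrm Q)$ is a submanifold with boundary. Orient it by $[Z]=(-1)^{n+1}\Psi^*[\mathrm Q]$. For large $\Re s$ and every test form $\theta$,
\[
\langle\iota_{\XL}\K(s)\wedge[\mathrm Q],\theta\rangle=\int_Ze^{-st}\,\Psi^*\theta,
\]
and the integral converges absolutely.
\end{theorem}

Special cases of this formula came earlier. Periodic orbits of Anosov flows are treated in \cite[\S4]{DZ16}, and arcs joining two submanifolds in \cite{DR}. The argument closest to ours is Chaubet's proof of \cite[Proposition 3.4]{Chaubet}. He applies non-stationary phase to a curve transported by the geodesic flow of a negatively curved surface, and absorbs the exponential growth of the amplitude in $e^{-st}$. We use the same scheme. In his setting, the Jacobi equation bounds the gradient of the phase from below, uniformly in time. For a general flow no uniform bound exists. Our observation is that an exponentially small one always does, and that it is enough. It comes from the argument behind Glaeser's inequality \cite{Glaeser}: a function of constant sign cannot be very small at a point where its gradient is not.

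The lower bound and the integration by parts are carried out in \S\ref{sec:phase}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}. Sections \ref{sec:currents} and \ref{sec:surfaces} derive Theorems \ref{thm:currents} and \ref{thm:lefschetz}. An example on the circle closes the paper in \S\ref{sec:example}.

\section{Non-stationary phase for flows}\label{sec:phase}

Fix a Riemannian metric on $M$. We give $T^*M$ the Sasaki metric, which is complete and Euclidean on the fibers. On $T^*M\times T^*M$ we use the sum of the two distances. The exponential rates below depend only on $X$, on the metric and on the number of derivatives involved. The prefactors $c$ and $C$ may also depend on charts and compact sets, but never on $t$.

The pull-backs by a smooth flow on a closed manifold are uniformly bounded on $C^\ell$ for $|t|\leqslant1$. By the group law, their norms grow at most exponentially in $|t|$. Since $\Psi_t=\varphi^{\mathrm L}_t\circ\Psi_0$ and $\partial_t\Psi_t^*=\Psi_t^*\mathcal L_{\XL}$, this gives
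\begin{equation}\label{eq:growth}
\|\partial_t^j\Psi_t^*\omega\|_{C^{\ell-j}}\leqslant Ce^{\kappa_\ell t}\|\omega\|_{C^\ell},\qquad 0\leqslant j\leqslant \ell,\quad t\geqslant0.
\end{equation}
The map $\Phi_t$ is linear in the fibers, and its coefficients are first derivatives of $\varphi_{-t}$. So the bounds on two derivatives of $\varphi_{\pm t}$ give a rate $\kappa_*\geqslant0$ such that, for every compact set $B\subset T^*M$,
\begin{equation}\label{eq:growthPhi}
\sup_B\|\dd\Phi_t\|\leqslant C_Be^{\kappa_*t},\qquad t\geqslant0.
\end{equation}
Put $\kappa=2\kappa_*+1$.

\begin{lemma}\label{lem:lower}
Let $\mathscr K\subset T^*M\times T^*M$ be a compact set disjoint from $\Gamma$. There is $c>0$ such that
\begin{equation}\label{eq:lower}
|\dd\varphi_t(x)^\top\eta-\xi|+t\,|\langle\eta,X(y)\rangle|\geqslant ce^{-\kappa t}
\end{equation}
whenever $((y,\eta),(x,\xi))\in\mathscr K$, $t\geqslant0$ and $y=\varphi_t(x)$.
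\end{lemma}

\begin{proof}
Let $2\delta=\min(1,\dist(\mathscr K,\Gamma))$ and $\rho=(x,\dd\varphi_t(x)^\top\eta)$. Then $\Phi_t(\rho)=(y,\eta)$ and $p(\rho)=\langle\eta,X(y)\rangle$. We may assume that the first term of \eqref{eq:lower} is less than $\delta$. In that case $\rho$ is $\delta$-close to $(x,\xi)$, so that
\begin{equation}\label{eq:far}
\dist\bigl((\Phi_t(\rho),\rho),\Gamma\bigr)\geqslant\delta .
\end{equation}
In particular $t>0$. The unit ball around $\rho$ lies in a compact set $B$ depending only on $\mathscr K$. By \eqref{eq:growthPhi}, a number $L=Ce^{\kappa_*t}\geqslant1$ bounds $\|\dd\Phi_\tau\|$ on $B$ for $0\leqslant\tau\leqslant t$. Choose $A\geqslant1$ such that $|H_p|\leqslant A|\dd p|$ and $\|\nabla^2p\|\leqslant A$ on $B$.

We apply \eqref{eq:far} to each of the two parts of $\Gamma$. As $(\rho,\rho)\in\Gamma$,
\begin{equation}\label{eq:gradient}
\delta\leqslant\dist(\Phi_t(\rho),\rho)\leqslant\int_0^t|\dd\Phi_\tau(\rho)H_p(\rho)|\,\dd\tau\leqslant ALt\,|\dd p(\rho)|.
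\end{equation}
If $\tilde\rho$ is a zero of $p$ in the unit ball around $\rho$, then $(\Phi_t(\tilde\rho),\tilde\rho)\in\Gamma$, whence $\delta\leqslant2L\dist(\rho,\tilde\rho)$. Thus $p$ has constant sign on the open ball of radius $\delta/(2L)$ around $\rho$.

Now let $r=\delta/(2A^2(1+t)L)$. Then $r<\delta/(2L)$, and $Ar\leqslant|\dd p(\rho)|/2$ by \eqref{eq:gradient}. Follow for a length $r$ the geodesic leaving $\rho$ in the direction where $|p|$ decreases fastest. The sign of $p$ does not change, so Taylor's formula yields
\[
0<|p(\rho)|-r|\dd p(\rho)|+Ar^2\leqslant|p(\rho)|-\frac r2|\dd p(\rho)|.
\]
Using \eqref{eq:gradient} once more, we get
\[
t\,|p(\rho)|\geqslant\frac{r\delta}{2AL}=\frac{\delta^2}{4A^3(1+t)L^2}\geqslant ce^{-\kappa t}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fourier}
For each integer $N\geqslant0$ there is $\sigma_N\geqslant\sigma_0$, depending only on $X$ and $N$, with the following property. Let $S$ be a compact subset of a chart of $M\times M$ with coordinates $z$, and let $W\subset\R^{2n}$ be a closed cone such that $S\times(W\setminus0)$ misses $\Gamma'$. Then
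\begin{equation}\label{eq:fourier}
\bigl|\langle \K_g,e^{i\zeta\cdot z}\omega\rangle\bigr|\leqslant C\langle\zeta\rangle^{-N}\|g\|_N\|\omega\|_{C^N},\qquad\zeta\in W,
\end{equation}
for all smooth $n$-forms $\omega$ supported in $S$ and all $g\in C^\infty(\R_+)$ such that
\[
\|g\|_N:=\sum_{j\leqslant N}\int_0^\infty e^{\sigma_Nt}|g^{(j)}(t)|\,\dd t<\infty .
\]
For $N=0$, the estimate holds for every $\zeta\in\R^{2n}$.
\end{proposition}

\begin{proof}
The case $N=0$ is immediate from \eqref{eq:Kg} and \eqref{eq:growth}, so we may suppose that $\lambda=|\zeta|\geqslant1$. We may also suppose that $g$ has compact support: replace it by $\chi(\varepsilon t)g(t)$ and let $\varepsilon\to0$. Extend $z$ from a neighbourhood of $S$ to a smooth map $M\times M\to\R^{2n}$. By \eqref{eq:Kg}, we have to estimate
\[
\int_{\R_+\times M}e^{i\lambda\psi}\,b,\qquad\text{where}\quad\psi=\lambda^{-1}\zeta\cdot(z\circ\Psi),\quad b=g(t)\,\dd t\wedge\Psi_t^*\omega .
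\]

Let $(t,x)\in\Psi^{-1}(S)$ and $y=\varphi_t(x)$, and write the covector $\lambda^{-1}\zeta\cdot\dd z$ at $(y,x)$ as $(\eta,-\xi)$. Then $((y,\eta),(x,\xi))$ lies in a fixed compact set disjoint from $\Gamma$, and
\[
\dd_x\psi=\dd\varphi_t(x)^\top\eta-\xi,\qquad\partial_t\psi=\langle\eta,X(y)\rangle .
\]
Lemma \ref{lem:lower} therefore says that
\begin{equation}\label{eq:D}
D:=|\dd_x\psi|^2+t^2(\partial_t\psi)^2\geqslant ce^{-2\kappa t}\quad\text{on }\Psi^{-1}(S).
\end{equation}
So the vector field
\[
V=D^{-1}\bigl(\nabla_x\psi+t^2(\partial_t\psi)\,\partial_t\bigr)
\]
is smooth near the support of $b$. It satisfies $V\psi=1$, and it is tangent to the boundary $\{t=0\}$. Hence Stokes' formula has no boundary term:
\[
0=\int\dd\,\iota_V(e^{i\lambda\psi}b)=\int e^{i\lambda\psi}(i\lambda b+\mathcal L_Vb).
\]
Iterating, we find
\[
\int e^{i\lambda\psi}b=(i/\lambda)^N\int e^{i\lambda\psi}\mathcal L_V^Nb .
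\]
In a finite atlas of $M$, the coefficient of $\mathcal L_V^Nb$ is a finite sum of products. Each contains one derivative of order at most $N$ of the coefficient of $b$. The other factors are powers of $D^{-1}$ and of $t$, derivatives of $\psi$ of order at most $N+1$, and fixed smooth functions, and their number is bounded in terms of $N$. By \eqref{eq:growth} and \eqref{eq:D}, there is thus $\sigma_N$ such that
\[
|\mathcal L_V^Nb|\leqslant Ce^{\sigma_Nt}\|\omega\|_{C^N}\sum_{j\leqslant N}|g^{(j)}(t)|.
\]
Integrating this bound gives \eqref{eq:fourier}.
\end{proof}

If $g$ has compact support, then \eqref{eq:fourier} holds for every $N$. Since $\Gamma'$ is invariant under $\zeta\mapsto-\zeta$, this shows that $\WF'(\K^\varepsilon(s))\subset\Gamma$, as announced in \S\ref{sec:results}.

\section{Proof of the main theorem}\label{sec:proof}

Take $N=m+n+1$ and $\sigma=\sigma_N$. We claim that there is a continuous seminorm $q$ on $\Hm$ such that
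\begin{equation}\label{eq:apriori}
|\langle \K_g\wedge u,\theta\rangle|\leqslant\|g\|_N\,q(u)\,\|\theta\|_{C^N}
\end{equation}
for all smooth forms $u$ and $\theta$.

The cones $\mathcal C$ and $\Gamma'$ are closed and disjoint. So each point of $M\times M$ has a compact neighbourhood $S$ in a chart, with a closed cone $W\subset\R^{2n}$, such that $S\times(W\setminus0)$ misses $\Gamma'$ and $S\times\overline{W^c}$ misses $\mathcal C$. Write $1$ as a finite sum of terms $h^2$, with each $h$ smooth and supported in such a set $S$. If $hu=\sum_Iu_I\,\dd z^I$, Fourier inversion gives
\[
\langle \K_g\wedge h^2u,\theta\rangle=(2\pi)^{-2n}\sum_I\int_{\R^{2n}}\widehat{u_I}(\zeta)\,\bigl\langle \K_g,e^{i\zeta\cdot z}h\,\dd z^I\wedge\theta\bigr\rangle\,\dd\zeta .
\]
We use Proposition \ref{prop:fourier} at order $N$ on $W$, and at order $0$ on $W^c$. The right-hand side is then bounded by
\[
C\|g\|_N\|\theta\|_{C^N}\sum_I\left(\int_W\langle\zeta\rangle^{-N}|\widehat{u_I}|\,\dd\zeta+\int_{W^c}|\widehat{u_I}|\,\dd\zeta\right).
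\]
Since $N-m>n$, the first integral is at most $C\|u\|_{H^{-m}}$ by the Cauchy--Schwarz inequality. The second is controlled by the seminorm \eqref{eq:seminorms} with $U=\overline{W^c}$ and $j=2n+1$. This proves \eqref{eq:apriori}.

Smooth forms are dense in $\Hm$. Hence, whenever $\|g\|_N<\infty$, the map $u\mapsto \K_g\wedge u$ has a unique continuous extension to $\Hm$, which still satisfies \eqref{eq:apriori}. For $\Re s>\sigma$ this applies to $g(t)=e^{-st}$, and it defines $\K(s)\wedge u$. It also applies to $g(t)=(1-\chi(\varepsilon t))e^{-st}$. This function vanishes for $t\leqslant a/\varepsilon$, so for $0<\varepsilon\leqslant1$,
\[
\|g\|_N\leqslant C\langle s\rangle^N\int_{a/\varepsilon}^\infty e^{-(\Re s-\sigma)t}\,\dd t .
\]
Absorbing $C$ into $q$, we obtain \eqref{eq:rate}, and Theorem \ref{thm:main} is proved. \qed

\section{Application to dynamical series}\label{sec:currents}

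\begin{proof}[Proof of Theorem \ref{thm:currents}]
Apply Lemma \ref{lem:lower} with $\mathscr K'$ the unit sphere bundle of $N^*\mathrm Q$. It shows that $|\dd\Psi^\top\zeta|\geqslant ce^{-(\kappa+1)t}|\zeta|$ for all $(t,x)\in Z$ and $\zeta\in N^*_{\Psi(t,x)}\mathrm Q$. At $t=0$, it gives the same bound for $\dd\Psi_0^\top$. Both maps are therefore transverse to $\mathrm Q$.

Next we bound the volume of $Z\cap\{1\leqslant t\leqslant T\}$. Cover $\mathrm Q$ by finitely many open sets in which it is the zero set of a submersion $h$, and work in charts. At a point of $Z$ with $1\leqslant t\leqslant T$, the smallest singular value $\nu$ of the surjection $\dd(h\circ\Psi)$ is at least $ce^{-CT}$. The first two derivatives of $\Psi$ are $O(e^{CT})$ by \eqref{eq:growth}. Hence, on a ball of radius $c'e^{-C'T}$ around the point, $h\circ\Psi$ is defined and its differential stays within $\nu/2$ of its value at the centre. By the mean value inequality, the part of $Z$ in this ball is a $1$-Lipschitz graph over a subset of the tangent space of $Z$ at the centre, so its volume is $O(1)$. We need only $O(e^{C''T})$ such balls, and $Z\cap\{t\leqslant1\}$ is compact. Thus $Z\cap\{t\leqslant T\}$ has volume $O(e^{C''T})$. With \eqref{eq:growth}, this gives the absolute convergence.

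Finally, every $(n+1)$-form $\beta$ on $M\times M$ satisfies $\Psi^*\beta=\dd t\wedge\Psi_t^*\iota_{\XL}\beta$. Consequently
\begin{equation}\label{eq:contraction}
\langle\iota_{\XL}\K_g,\beta\rangle=(-1)^{n+1}\langle \K_g,\iota_{\XL}\beta\rangle=(-1)^{n+1}\int_{\R_+\times M}g\,\Psi^*\beta .
\end{equation}
Take $g(t)=\chi(\varepsilon t)e^{-st}$ and $\beta=u_j\wedge\theta$, where $u_j$ regularizes $[\mathrm Q]$. By the two transversality properties, the pull-back by $\Psi$ and the product with the indicator function of $\{t\geqslant0\}$ pass to the limit $j\to\infty$ \cite[Theorems 8.2.4 and 8.2.10]{Hormander}. We obtain
\[
\langle\iota_{\XL}\K^\varepsilon(s)\wedge[\mathrm Q],\theta\rangle=\int_Z\chi(\varepsilon t)e^{-st}\,\Psi^*\theta .
\]
Now let $\varepsilon\to0$. On the right we use dominated convergence. On the left we use the Leibniz rule for $\iota_{\XL}$ and Theorem \ref{thm:main}, applied to $[\mathrm Q]$ and to $\iota_{\XL}[\mathrm Q]$.
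\end{proof}

\section{Anosov surfaces}\label{sec:surfaces}

We return to the setting of Theorem \ref{thm:lefschetz}. The computation below follows \cite[\S5]{CGB}, but it is done directly on kernels. Orient $M$ by $\alpha\wedge\dd\alpha$ and put $|M|=\int_M\alpha\wedge\dd\alpha$. The graph $\mathrm G_F$ is oriented through $M$, and products carry the product orientation. Let $\pi_1,\pi_2$ be the projections of $M\times M$. The push-forward $F_*$ is that of currents, so that
\[
\int_M\iota_XF_*\alpha\,\dd\mu=|M|^{-1}\int_M\alpha\wedge F^*\dd\alpha .
\]

Let $E_u^*$ and $E_s^*$ be the annihilators of the weak unstable and weak stable bundles. Then $E_u^*\times E_s^*\subset\Gamma$. Indeed, given $((y,\eta),(x,\xi))$ in this product, mixing provides $x_j\to x$ and $t_j\to\infty$ with $\varphi_{t_j}(x_j)\to y$. Choose $\xi_j\in E_s^*(x_j)$ tending to $\xi$ and $\eta_j\in E_u^*(\varphi_{t_j}(x_j))$ tending to $\eta$. The covectors $\rho_j=\xi_j+\Phi_{-t_j}(\eta_j)$ satisfy $p(\rho_j)=0$, $\rho_j\to\xi$ and $\Phi_{t_j}(\rho_j)\to\eta$.

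We need two results of Dyatlov and Zworski. First, $\K(s)$ extends meromorphically to $\C$, with
\[
\WF'(\K(s))\subset\Delta(T^*M)\cup\Omega_+\cup(E_u^*\times E_s^*)\subset\Gamma
\]
locally uniformly in $s$, and the same holds for its Laurent coefficients; see \cite[Proposition 3.3]{DZ16} and its proof.

Second, on forms annihilated by $\iota_X$, the pole of the resolvent at $s=0$ is simple; see \cite[Proposition 3.1]{DZ17} and its proof. The residue $\Pi$ is a projector. Its range is spanned by $1$, by $\dd\alpha$, and by closed $1$-currents $\beta_j^s$ whose classes form a basis of $H^1(M)$, with $\iota_X\beta^s_j=0$ and $\WF(\beta_j^s)\subset E_s^*$. The same holds for the reversed flow, with currents $\beta_j^u$ and the cone $E_u^*$.

The resolvents of $X$ and $-X$ are transposes of one another for the pairing $\int v\wedge\alpha\wedge w$. We can thus normalize the bases by $\int\beta_i^u\wedge\beta_j^s\wedge\alpha=\delta_{ij}$. According as $v\in\ker\iota_X$ has degree $0$, $1$ or $2$, the current $\Pi v$ is then
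\[
\int_Mv\,\dd\mu,\qquad\sum_j\Bigl(\int_Mv\wedge\alpha\wedge\beta_j^u\Bigr)\beta_j^s,\qquad|M|^{-1}\Bigl(\int_Mv\wedge\alpha\Bigr)\dd\alpha .
\]

\begin{proof}[Proof of Theorem \ref{thm:lefschetz}]
Let $\mathrm T(s)=\iota_{\XL}\K(s)$, a current of degree $2$. By Theorem \ref{thm:currents}, the integral $\eta(s)$ converges absolutely for large $\Re s$, and
\[
\eta(s)=\int_{\mathrm G_F}\mathrm T(s)\wedge\pi_2^*\alpha .
\]
The right-hand side is meromorphic on $\C$, because $\mathrm G_F$ is transverse to the flow. By \eqref{eq:contraction},
\[
\langle\mathrm T(s),\pi_1^*v\wedge\pi_2^*w\rangle=\int_M\bigl((s-\mathcal L_X)^{-1}\iota_Xv\bigr)\wedge w .
\]
For $v$ of degree $1$, $2$ and $3$ respectively, we have
\[
(\iota_Xv)\,\alpha\wedge\dd\alpha=\dd\alpha\wedge v,\qquad\iota_Xv\wedge\alpha\wedge\beta_j^u=-\beta_j^u\wedge v,\qquad\iota_Xv\wedge\alpha=v.
\]
It follows that $\mathrm T(s)$ has a simple pole at $0$, with residue
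\[
|M|^{-1}(\pi_1^*\dd\alpha+\pi_2^*\dd\alpha)-\sum_j\pi_1^*\beta_j^u\wedge\pi_2^*\beta_j^s .
\]
The first two terms contribute $\int\iota_XF_*\alpha\,\dd\mu+1$ to the residue of $\eta$.

For the sum, write $\beta_j^u=\omega_j+\dd h_j$, with $\omega_j$ smooth and $\WF(h_j)\subset E_u^*$ \cite[Lemma 2.1]{DZ17}. The current $\beta_j^s\wedge\alpha$ is closed, since $\beta_j^s\wedge\dd\alpha=(\iota_X\beta_j^s)\,\alpha\wedge\dd\alpha=0$. The current $\pi_1^*h_j\cdot\pi_2^*(\beta_j^s\wedge\alpha)$ has its wavefront set in $E_u^*\times E_s^*$, so it can be restricted to $\mathrm G_F$. By Stokes' formula,
\[
\sum_j\int_{\mathrm G_F}\pi_1^*\beta_j^u\wedge\pi_2^*(\beta_j^s\wedge\alpha)=\sum_j\int_MF^*\omega_j\wedge\beta_j^s\wedge\alpha .
\]
Similarly $\int\omega_i\wedge\beta_j^s\wedge\alpha=\delta_{ij}$, so this sum is the trace of $F^*$ on $H^1(M)$. As $\Sigma$ has genus at least $2$, the projection $M\to\Sigma$ induces an isomorphism on $H^1$, and the trace equals $\tr f^*|_{H^1(\Sigma)}$. The theorem now follows from $\Lambda_f=1-\tr f^*|_{H^1(\Sigma)}+\deg f$.
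\end{proof}

\section{An example on the circle}\label{sec:example}

Let $M$ be a circle, and let $X$ have exactly two zeros, a source and a sink. Assume that $X=-x\partial_x$ in a coordinate $|x|<1$ around the sink. A nonzero covector satisfies $p=0$ only above a zero of $X$. Hence $\Gamma\setminus0$ lies above the diagonal, and Theorem \ref{thm:main} applies to every current supported away from the diagonal.

In Lemma \ref{lem:lower}, take $x=1/2$, $y=e^{-t}/2$, $\eta=\dd y$ and $\xi=0$. The left-hand side of \eqref{eq:lower} is $O((1+t)e^{-t})$, so the exponential loss cannot be removed.

If $h$ is a test function supported in $\{|y|<1/4,\ 1/2<x<1\}$, then
\[
\langle \K(s),h\,\dd x\rangle=\iint_{y>0}y^{s-1}x^{-s}h(y,x)\,\dd y\,\dd x .
\]
Thus $\K(s)$ is singular along $\{y=0\}$ however large $\Re s$ is, and $\WF'(\K(s))\not\subset\Gamma$. Next let $u=(y+i0)^{-\ell}h$, where $\ell$ is a positive integer, $h\geqslant0$ and $h(0,\cdot)\not\equiv0$. For $\chi\geqslant0$ and real $s\leqslant\ell$, the pairing $\langle \K^\varepsilon(s)\wedge u,\dd x\rangle$ diverges as $\varepsilon\to0$. So the abscissa $\sigma$ must depend on $m$.

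The example also shows that zeros of $X$ need an argument of their own. The last step in the proof of \cite[Lemma 5]{CGB} uses that two microsupports whose product avoids $\Gamma$ remain disjoint under the flow, once one of them is localized near $\{p=0\}$. Here, orbits lead from every neighbourhood of the source to every neighbourhood of the sink. Lemma \ref{lem:lower} does not rely on any such separation.

\end{document}
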